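\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=red]{hyperref}
\usepackage{indentfirst}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Be}{\operatorname{Be}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}

\title{A bipartite version of the\\ Erd\H{o}s--Fajtlowicz--Staton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton conjectured that every $n$-vertex graph has a regular induced subgraph on $\omega(\log n)$ vertices. We settle the corresponding question for bipartite graphs, with a power to spare: for large $n$, every $n\times n$ bipartite graph has a regular induced subgraph with $k\geq(\log n)^{1.02}$ vertices in each class. The conjecture for general graphs is not resolved here.
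\end{abstract}

\section{Introduction}

Call a set of vertices \emph{homogeneous} if it induces a complete or an empty graph. Erd\H{o}s and Szekeres \cite{ES} showed that every graph on $n$ vertices has a homogeneous set of order $\Omega(\log n)$, and Erd\H{o}s \cite{Er47} showed that a random graph has none of order $\omega(\log n)$. Homogeneous sets are the simplest examples of sets which induce regular graphs, and one would expect regularity to be much easier to achieve. This is the content of a conjecture of Erd\H{o}s, Fajtlowicz and Staton (see \cite{Er92}, \cite{CG}): every $n$-vertex graph should have a regular induced subgraph on $\omega(\log n)$ vertices.

Most of what is known about this problem concerns upper bounds. Bollob\'as found graphs with no regular induced subgraph of order $n^{1/2+o(1)}$, and his bound was refined by Alon, Krivelevich and Sudakov \cite{AKS}; see \cite{DM}, \cite{Levy} for recent work on such constructions. For the random graph the answer is $\Theta(n^{2/3})$, by a theorem of Krivelevich, Sudakov and Wormald \cite{KSW}. To prove the conjecture it is enough to treat \emph{Ramsey graphs}, whose homogeneous sets all have order $O(\log n)$. Pr\"omel and R\"odl \cite{PR} proved that these contain every graph of order $c\log n$ as an induced subgraph, for some $c>0$. However, no argument which embeds a prescribed graph can succeed beyond logarithmic order, as a random graph is unlikely to contain it.

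Another problem of Erd\H{o}s which asks for exact control over an induced subgraph is the Erd\H{o}s--McKay conjecture, on the edge sizes which occur in Ramsey graphs. Long and Ploscaru \cite{LP} proved its bipartite analogue, shortly before Kwan, Sah, Sauermann and Sawhney \cite{KSSS} resolved it in full. In this paper we adapt the approach of \cite{LP} to prove the bipartite analogue of the Erd\H{o}s--Fajtlowicz--Staton conjecture. Since each vertex class of a bipartite graph is independent, the subgraph must be required to be balanced.

\begin{dfn}
Given a bipartite graph $G=(V_1,V_2,E)$, let $\reg(G)$ be the largest $k$ for which there are $X\subset V_1$ and $Y\subset V_2$ with $|X|=|Y|=k$ such that $G[X,Y]$ is regular.
\end{dfn}

When $|V_1|=|V_2|=n$, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} provides a balanced complete or empty subgraph of order $\Omega(\log n)$, and random graphs again show that this cannot be improved. We know of no earlier lower bound on $\reg(G)$ of larger order. The direct analogue of the conjecture, which we have not seen stated in print, is that $\reg(G)=\omega(\log n)$. Our main result gives rather more.

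\begin{thm}\label{main}
For all sufficiently large $n$, every bipartite graph $G=(V_1,V_2,E)$ with $|V_1|=|V_2|=n$ satisfies $\reg(G)\geq(\log n)^{1.02}$.
\end{thm}

In particular, for large $k$ every zero-one matrix of order at least $2^{k^{0.99}}$ has a square submatrix of order at least $k$ in which all rows and columns have the same sum. Forcing a constant submatrix of this order requires a matrix of order $2^{\Omega(k)}$. Applying the theorem to a bisection gives the following statement about arbitrary graphs.

\begin{cor}\label{general}
For all sufficiently large $n$, every graph on $2n$ vertices contains disjoint sets $X$ and $Y$ with $|X|=|Y|\geq(\log n)^{1.02}$ such that the edges between $X$ and $Y$ form a regular graph on $X\cup Y$.
\end{cor}

This gives no control over the edges inside $X$ and $Y$, and so it falls short of the original conjecture.

The idea we take from \cite{LP} is that, once one side of a bipartite subgraph is fixed, exchanges of vertices on the other side do not interact. Their possible effects therefore form a sumset. If this sumset is large and free of modular obstructions, an approximate solution can be corrected to an exact one. Long and Ploscaru use this to control a single number of edges. We use a vector-valued form, in which sets of vertices are exchanged, to equalise the degrees of all vertices in a block $B\subset V_2$ of size at most $T\approx(\log n)^{1/20}$. The correction is made inside a set of only $(\log n)/8$ vertices, so that among $n^{1/2}$ blocks many require the same correction.

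The degrees on the other side are handled differently. We sample about $T\log n/\log T$ vertices from $V_1$, which is few enough that the sunflower lemma yields $n^{1/2}$ disjoint blocks with identical degree vectors on the sample. This way of finding disjoint sets with equal sums goes back to Erd\H{o}s and S\'ark\"ozy \cite{ErSa}. We then keep only the sampled vertices whose degree into a block takes the most likely value. These form a proportion $\Omega(T^{-1/2})$ of the sample, which leaves a gain of nearly $T^{1/2}$ over $\log n$.\vspace{1mm}

\noindent\textbf{Notation.} For a vertex $v$ and a vertex set $S$, the number of neighbours of $v$ in $S$ is $d^S(v)$. The \emph{density} of a pair of non-empty sets $A\subset V_1$, $B\subset V_2$ is $e(G[A,B])/|A||B|$. We put $[m]=\{1,\ldots,m\}$. The standard basis vectors of $\mathbb Z^t$ are $\mathbf e_1,\ldots,\mathbf e_t$, their sum is $\one$, and the \emph{weight} of a vector in $\{0,1\}^t$ is its number of ones. Given vectors $u_i$ and a set of indices $P$, we write $u(P)=\sum_{i\in P}u_i$. The distribution on $\{0,1\}^t$ with independent coordinates of mean $\rho$ is $\Be(\rho)^t$, and $\dtv$ is total variation distance. Logarithms are to base $2$.

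We always assume that $n$ is sufficiently large, and we fix the parameters
\begin{gather*}
L=\log n,\qquad T=\lfloor L^{1/20}\rfloor,\qquad b=LT^{-7},\\
N_1=\Big\lfloor\frac{LT}{10\log T}\Big\rfloor,\qquad N_2=\Big\lfloor\frac L8\Big\rfloor,\qquad N=N_1+N_2.
\end{gather*}
They satisfy $L/9\leq N_2\leq N_1$, as well as $N\leq LT\leq L^{1.05}$ and $b\geq L^{0.65}$. Finally, $J_1=[N_1]$ and $J_2=[N]\setminus J_1$.

\section{Collected tools}

\subsection{Density control}

We begin by passing to a large part of $G$ in which the neighbourhoods of $T$ typical vertices resemble independent random sets. Given $U\subset V_1$ and a sequence $\mathbf y=(y_1,\ldots,y_j)$ in $V_2$, the \emph{pattern} of $x\in U$ is the vector in $\{0,1\}^j$ which records the terms of $\mathbf y$ adjacent to $x$. Let $\mu_{U,\mathbf y}$ be the distribution of the pattern of a uniformly random $x\in U$.

The proof below is a density increment over exponentially small subsets, followed by the removal of vertices of low degree. This form of regularisation is modelled on the `spread' matrices of Kelley, Lovett and Meka \cite{KLM}.

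\begin{lem}\label{density}
Let $G=(V_1,V_2,E)$ be a bipartite graph with $|V_1|=|V_2|=n$. There are $U_1\subset V_1$ and $U_2\subset V_2$ with $|U_1|,|U_2|\geq n^{0.9}$, and $\rho\in[0,1]$, such that the following holds. At least $\frac78|U_2|^T$ of the sequences $\mathbf y\in U_2^T$ have distinct terms and satisfy
\begin{equation}\label{tv}
\dtv\big(\mu_{U_1,\mathbf y},\Be(\rho)^T\big)\leq 6T^{-9}.
\end{equation}
\end{lem}

\begin{proof}
Set $\varepsilon=T^{-10}$ and $\gamma=4^{-T}$, and start with $(W_1,W_2)=(V_1,V_2)$. Whenever there are $A\subset W_1$ and $B\subset W_2$ with $|A|\geq\gamma|W_1|$ and $|B|\geq\gamma|W_2|$ whose density exceeds that of $(W_1,W_2)$ by more than $\varepsilon$, replace $(W_1,W_2)$ by $(A,B)$. There are at most $1/\varepsilon$ replacements, so the final pair has
\[
|W_1|,|W_2|\geq\gamma^{1/\varepsilon}n=2^{-2T^{11}}n\geq 2n^{0.9}.
\]
Let $\rho$ be its density and put $U_1=W_1$. As the process has stopped, we have:
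\begin{itemize}
\item[$(\ast)$] if $A\subset U_1$ and $|A|\geq\gamma|U_1|$, then fewer than $\gamma|W_2|$ vertices $y\in W_2$ satisfy $d^A(y)>(\rho+\varepsilon)|A|$.
\end{itemize}

Let $U_2=\{y\in W_2:d^{U_1}(y)\geq(\rho-2\varepsilon)|U_1|\}$ and $\beta=|W_2\setminus U_2|/|W_2|$. Averaging $d^{U_1}(y)/|U_1|$ over $y\in W_2$ and using $(\ast)$ with $A=U_1$ gives $\rho\leq\rho+\varepsilon-3\varepsilon\beta+\gamma$. Since $\gamma\leq\varepsilon/2$ we get $\beta\leq1/2$, and so $|U_2|\geq|W_2|/2\geq n^{0.9}$.

Now choose $y_1,\ldots,y_T\in U_2$ independently and uniformly, and write $\mu_j=\mu_{U_1,(y_1,\ldots,y_j)}$. The patterns on $y_1,\ldots,y_{j-1}$ divide $U_1$ into at most $2^T$ cells. Call $y_j$ \emph{typical} if $d^C(y_j)\leq(\rho+\varepsilon)|C|$ for each of these cells $C$ with $|C|\geq\gamma|U_1|$. By $(\ast)$, whatever the earlier choices, $y_j$ fails to be typical with probability at most $2^T\gamma|W_2|/|U_2|\leq2^{1-T}$. Hence all $T$ vertices are typical and distinct with probability at least $1-T2^{1-T}-T^2/|U_2|\geq7/8$.

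Suppose that $y_j$ is typical, and for each cell let $\Delta_C=(d^C(y_j)-\rho|C|)/|U_1|$. The positive values among the $\Delta_C$ add up to at most $\varepsilon+2^T\gamma\leq2\varepsilon$, where the second term accounts for the small cells. Also $\sum_C\Delta_C\geq-2\varepsilon$, because $y_j\in U_2$. Therefore
\[
\dtv\big(\mu_j,\ \mu_{j-1}\times\Be(\rho)\big)=\sum_C|\Delta_C|\leq6\varepsilon.
\]
When this holds for all $j\in[T]$, the triangle inequality gives $\dtv(\mu_T,\Be(\rho)^T)\leq6\varepsilon T$, which is \eqref{tv}.
\end{proof}

\subsection{Probabilistic tools}

We use the inequalities of Markov and Chebyshev, and the fact that two distributions at total variation distance $\delta$ can be coupled so as to disagree with probability $\delta$. All of our tail estimates come from one case of Hoeffding's inequality \cite{Hoef}. If $Z$ is a sum of at most $N$ independent random variables, each confined to an interval of length $1$, then
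\begin{equation}\label{hoeffding}
\bP\big(|Z-\bE Z|>b\big)\leq2\exp(-2b^2/N)\leq2\exp(-2L^{1/4})\leq8^{-T}.
\end{equation}

We also need a lower bound on the largest binomial probability. For $t\geq1$ and $\rho\in[0,1]$, Chebyshev's inequality shows that $\Bin(t,\rho)$ is within $\sqrt t$ of its mean with probability at least $3/4$. This range contains at most $3\sqrt t$ integers, and so
\begin{equation}\label{mode}
\max_a\ \bP\big(\Bin(t,\rho)=a\big)\geq\frac1{4\sqrt t}.
\end{equation}

\subsection{Sunflowers}

Distinct sets $F_1,\ldots,F_p$ form a \emph{sunflower} with \emph{kernel} $K$ if $F_i\cap F_j=K$ for all $i\neq j$. The pairwise disjoint sets $F_i\setminus K$ are its \emph{petals}. The original bound of Erd\H{o}s and Rado \cite{ER} is enough for us.

\begin{thm}\label{sunflower}
Let $p\geq2$. Every family of more than $T!\,(p-1)^T$ sets of size $T$ contains a sunflower with $p$ petals.
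\end{thm}

\subsection{Boxes in sumsets}

The following objects take the place of the pair-stars and pair-matchings of \cite{LP}.

\begin{dfn}
Let $(u_i)_{i\in S}$ be vectors in $\{0,1\}^t$ and let $j\in[t-1]$. A \emph{$j$-switch} in $S$ is a pair $(P,Q)$ of disjoint subsets of $S$ with $|P|=|Q|$ and $u(P)-u(Q)=\mathbf e_j-\mathbf e_t$. Two switches are \emph{disjoint} if they have no index in common.
\end{dfn}

If we have many disjoint switches of each kind, the sumset of their effects contains a large box in the lattice of integer vectors with coordinate sum zero. The next lemma uses this to make a nearly constant vector exactly constant. Its first step, in which pairs are oriented greedily, is standard in problems about equal splittings (see for example \cite{BKNS}).

\begin{lem}\label{box}
Let $t\geq2$, let $S_1$ and $S_2$ be disjoint finite sets, and let $u_i\in\{0,1\}^t$ have weight $a$ for every $i\in S_1\cup S_2$. Let $m\geq t+\sqrt{t|S_2|}$ be an integer and suppose that:
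\begin{enumerate}[(i)]
\item $\big\|u(S_r)-\frac{a|S_r|}{t}\one\big\|_\infty\leq m$ for $r=1,2$;
\item there is a family of pairwise disjoint switches in $S_2$ which includes $7m$ $j$-switches for each $j\in[t-1]$.
\end{enumerate}
Then there is $R\subset S_2$ such that $k=|S_1|+|R|$ is divisible by $t$ and $u(S_1\cup R)=\frac{ak}{t}\one$.
\end{lem}

\begin{proof}
For each $j\in[t-1]$ reserve $6m$ of the $j$-switches. The unreserved switches cover at least $2m\geq2t$ indices. By deleting fewer than $2t$ of these indices from $S_2$ we obtain a set $S$ which contains all the reserved switches and has $|S|\equiv-2|S_1|\pmod{2t}$. Thus $|S|$ is even and $k=|S_1|+|S|/2$ is divisible by $t$. By (i),
\[
\Big\|u(S)-\frac{a|S|}{t}\one\Big\|_\infty\leq m+2t.
\]

The indices of $S$ outside the reserved switches are even in number, and we pair them arbitrarily. Each pair gives a difference $u_i-u_{i'}$ of squared Euclidean length at most $t$. Orient the pairs one at a time, so that each new difference has non-positive inner product with the sum of the earlier ones. The sum $w$ of all the oriented differences then has $\|w\|_2^2\leq t|S_2|$.

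Let $R_0$ consist of the first index of each oriented pair and one side of each reserved switch $(P,Q)$. For each $j$ we use the side $P$ in $3m$ of the $j$-switches and the side $Q$ in the other $3m$. The contributions of the switches to $u(R_0)-u(S\setminus R_0)$ cancel, so $|R_0|=|S|/2$ and $u(R_0)=(u(S)+w)/2$. It follows that
\[
z=u(S_1\cup R_0)-\frac{ak}{t}\one
\]
is an integer vector with coordinate sum zero, and that
\[
\|z\|_\infty\leq m+\frac{m+2t}{2}+\frac{\sqrt{t|S_2|}}{2}\leq3m.
\]

Replacing the chosen side of a switch by the other side does not alter the size of the set, and such replacements can be made independently. The resulting changes to $u(R_0)$ form the sumset
\[
\sum_{j=1}^{t-1}\big\{c(\mathbf e_j-\mathbf e_t):c\in\mathbb Z,\ |c|\leq3m\big\}.
\]
This contains $-z=-\sum_{j<t}z_j(\mathbf e_j-\mathbf e_t)$, which gives the required set $R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

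Fix a graph $G$ as in the theorem, and let $U_1$, $U_2$ and $\rho$ be given by Lemma \ref{density}. For each $t\in[T]$ fix a most likely value $a_t$ of $\Bin(t,\rho)$.

\subsection{Breaking modular obstructions}

The pigeonhole principle easily gives sets whose sums agree in all but two coordinates. To obtain a switch we must also make the remaining difference exactly $1$. We do this by choosing the sets before the last two coordinates are revealed.

\begin{lem}\label{switch}
Let $t\in[T]$, suppose that $0<a_t<t$, and let $j\in[t-1]$. Let $(v_i)_{i\in I}$ be independent samples from $\Be(\rho)^t$, where $|I|=T^4$. With probability at least $1/(8T)$, the set $\{i\in I:v_i\text{ has weight }a_t\}$ contains a $j$-switch.
\end{lem}

\begin{proof}
Write $a=a_t$ and $h=T^2$. Call $i\in I$ \emph{mixed} if $v_i$ has weight $a$ and its coordinates $j$ and $t$ differ. Conditional on having weight $a$, the vector $v_i$ is uniform among the vectors of that weight. Using \eqref{mode} and $a(t-a)\geq t-1$, we see that each index is mixed with probability at least
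\[
\frac1{4\sqrt t}\cdot\frac{2a(t-a)}{t(t-1)}\geq\frac1{2T^{3/2}}.
\]
The number of mixed indices is thus binomial with mean at least $T^{5/2}/2\geq4h$. By Chebyshev's inequality it is at least $2h$ with probability at least $1/2$.

Reveal which indices are mixed, and reveal all coordinates of their vectors other than $j$ and $t$. Suppose that there are at least $2h$ mixed indices, and consider the first $2h$. The revealed coordinates of a sum of $h$ of these vectors can take at most $(h+1)^T$ values, while $\binom{2h}{h}\geq2^h>(h+1)^T$. Hence two different $h$-subsets have the same sum in every revealed coordinate. Removing their intersection leaves disjoint sets $P$ and $Q$, of a common size $g\in[h]$, with the same property. We choose $P$ and $Q$ using only the information revealed so far.

For each mixed index the two hidden coordinates equal $(1,0)$ or $(0,1)$. These outcomes are equally likely, and they are independent for different indices. Consequently $v(P)-v(Q)=Z(\mathbf e_j-\mathbf e_t)$, where $Z$ is the difference of two independent $\Bin(g,1/2)$ variables. Since $\binom{2g}{g}\geq4^g/(2\sqrt g)$,
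\[
\bP(Z=1)=\binom{2g}{g+1}4^{-g}=\frac{g}{g+1}\binom{2g}{g}4^{-g}\geq\frac1{4\sqrt g}\geq\frac1{4T}.
\]
If $Z=1$ then $(P,Q)$ is a $j$-switch, and the lemma follows.
\end{proof}

We can now verify the hypotheses of Lemma \ref{box} for independent vectors, with some room for error.

\begin{lem}\label{ideal}
Let $t\in[T]$ and let $v_1,\ldots,v_N$ be independent samples from $\Be(\rho)^t$. For $r=1,2$ let $S'_r=\{i\in J_r:v_i\text{ has weight }a_t\}$. With probability at least $1-4^{-T}$ all of the following hold:
\begin{enumerate}[(i)]
\item $|S'_r|\geq N_r/(4\sqrt T)-b$ for $r=1,2$;
\item $\big\|v(S'_r)-\frac{a_t|S'_r|}{t}\one\big\|_\infty\leq b$ for $r=1,2$;
\item if $0<a_t<t$, there is a family of pairwise disjoint switches in $S'_2$ which includes at least $20b$ $j$-switches for each $j\in[t-1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is an application of \eqref{hoeffding}. For (i), the size of $S'_r$ is binomial, with mean at least $N_r/(4\sqrt T)$ by \eqref{mode}.

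For (ii), fix a coordinate $j$. An index $i\in J_r$ contributes $(v_i)_j-a_t/t$ to this coordinate if $v_i$ has weight $a_t$, and contributes $0$ otherwise. The contributions are independent and lie in $[-a_t/t,1-a_t/t]$. By the symmetry between coordinates they have mean zero.

For (iii), let $M=\lfloor N_2/T^5\rfloor\geq L/(9T^5)$. Choose $(t-1)M$ disjoint subsets of $J_2$ of size $T^4$, and allocate $M$ of them to each $j\in[t-1]$. Count the subsets allocated to $j$ whose intersection with $S'_2$ contains a $j$-switch. This count is a sum of independent indicators, and by Lemma \ref{switch} its mean is at least
\[
\frac{M}{8T}\geq\frac{L}{72T^6}=\frac{Tb}{72}\geq21b.
\]
Switches taken from different subsets are disjoint.

Altogether we have used \eqref{hoeffding} at most $2+2t+(t-1)\leq4T$ times, and $4T\cdot8^{-T}\leq4^{-T}$.
\end{proof}

\subsection{Degree control for blocks}

We now transfer this conclusion to $G$. Given distinct vertices $x_1,\ldots,x_N\in U_1$ and a set $B\subset U_2$ of size $t\in[T]$, write
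\[
S_r(B)=\{i\in J_r:d^B(x_i)=a_t\}\qquad\text{for }r=1,2.
\]

\begin{dfn}\label{adjustable}
The set $B$ is \emph{adjustable} if $|S_1(B)|\geq N_1/(5\sqrt T)$ and there is $R\subset S_2(B)$ with the following property. The set $X=\{x_i:i\in S_1(B)\cup R\}$ has size divisible by $t$, and $d^X(y)=a_t|X|/t$ for every $y\in B$. We call such a set $R$ a \emph{correction} for $B$.
\end{dfn}

We will have no control over the kernel of the sunflower which we use, so we need sets all of whose non-empty subsets are adjustable.

\begin{lem}\label{many}
There are distinct vertices $x_1,\ldots,x_N\in U_1$ and a family $\mathcal F$ of $T$-element subsets of $U_2$, with $|\mathcal F|\geq|U_2|^T/(2\,T!)$, such that every non-empty subset of every member of $\mathcal F$ is adjustable.
\end{lem}

\begin{proof}
Choose $x_1,\ldots,x_N\in U_1$ independently and uniformly. Fix a sequence $\mathbf y\in U_2^T$ which has distinct terms and satisfies \eqref{tv}. We claim that, with probability at least $3/4$, the $x_i$ are distinct and every non-empty subset of $\{y_1,\ldots,y_T\}$ is adjustable.

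The patterns of $x_1,\ldots,x_N$ on $\mathbf y$ are independent samples from $\mu_{U_1,\mathbf y}$. By \eqref{tv} we can couple them, independently for each index, with samples from $\Be(\rho)^T$, so that the two vectors at any given index differ with probability at most $6T^{-9}$. Call an index \emph{bad} if they differ. The expected number of bad indices is at most $6T^{-9}N\leq6b/T$. Consider three events:
\begin{itemize}
\item there are at most $b$ bad indices;
\item for every non-empty $I\subset[T]$, the restrictions to $I$ of the samples from $\Be(\rho)^T$ satisfy the conclusions of Lemma \ref{ideal}, with $t=|I|$;
\item the vertices $x_1,\ldots,x_N$ are distinct.
\end{itemize}
By Markov's inequality, Lemma \ref{ideal} and the union bound, they all hold with probability at least $1-6/T-2^T4^{-T}-N^2/|U_1|\geq3/4$.

Assume that they hold, and let $B=\{y_j:j\in I\}$ for some non-empty $I\subset[T]$ of size $t$. Let $u_i\in\{0,1\}^t$ be the pattern of $x_i$ on $B$. Altering one vector changes the size in Lemma \ref{ideal} (i) by at most $1$, changes each coordinate in (ii) by at most $1$, and destroys at most one of the switches in (iii). As there are at most $b$ bad indices, for $r=1,2$ we obtain
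\[
|S_r(B)|\geq\frac{N_r}{4\sqrt T}-2b\geq\frac{N_r}{5\sqrt T}
\qquad\text{and}\qquad
\Big\|u(S_r(B))-\frac{a_t|S_r(B)|}{t}\one\Big\|_\infty\leq2b.
\]

If $a_t\in\{0,t\}$ then the degree condition in Definition \ref{adjustable} holds for every $R\subset S_2(B)$. Since $|S_2(B)|\geq t$, we can choose $R$ to meet the divisibility condition as well.

If $0<a_t<t$ then $t\geq2$, and at least $19b$ of the disjoint $j$-switches survive in $S_2(B)$ for each $j\in[t-1]$. Take $m=\lceil2b\rceil$. Then $7m\leq19b$ and $t+\sqrt{t|S_2(B)|}\leq T+\sqrt{TL}\leq m$, so Lemma \ref{box} provides a correction. In both cases $B$ is adjustable, which proves the claim.

By Lemma \ref{density}, the claim applies to at least $\frac78|U_2|^T$ sequences $\mathbf y$. Since $\frac78\cdot\frac34>\frac12$, there is a choice of $x_1,\ldots,x_N$ for which its conclusion holds for at least $|U_2|^T/2$ of them. In particular these $x_i$ are distinct. The underlying sets of those sequences form the family $\mathcal F$.
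\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

It remains to find many disjoint adjustable blocks which all lead to the same set $X$.

\begin{lem}\label{blocks}
There are $t\in[T]$, a set $X\subset V_1$ whose size $k$ is divisible by $t$ and satisfies $L^{1.02}\leq k\leq N$, and a family $\mathcal B$ of at least $n^{3/8}$ pairwise disjoint $t$-element subsets of $V_2$, such that for every $B\in\mathcal B$ we have
\[
d^B(x)=a_t\ \text{ for all }x\in X\qquad\text{and}\qquad d^X(y)=\frac{a_tk}{t}\ \text{ for all }y\in B.
\]
\end{lem}

\begin{proof}
Take $x_1,\ldots,x_N$ and $\mathcal F$ from Lemma \ref{many}. Define the \emph{profile} of a set $F\subset U_2$ to be the vector $(d^F(x_1),\ldots,d^F(x_N))$. The choice of $N_1$ and $N_2$ gives $N\log(T+1)\leq LT/5$, so the members of $\mathcal F$ have at most $(T+1)^N\leq n^{0.2T}$ different profiles. The number of members with the most common profile is therefore at least
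\[
\frac{n^{0.9T}}{2\,T!\,n^{0.2T}}\geq T!\,n^{T/2},
\]
where we used $2(T!)^2\leq(2T^2)^T\leq n^{0.2T}$. By Theorem \ref{sunflower}, they include a sunflower with $\lceil n^{1/2}\rceil$ petals.

The petals are pairwise disjoint and have a common size $t\in[T]$. They also have a common profile, obtained by subtracting that of the kernel. Hence the sets $S_1(B)$ and $S_2(B)$ are the same for every petal $B$, and we denote them by $S_1$ and $S_2$.

Each petal is a non-empty subset of a member of $\mathcal F$, so it has a correction $R\subset S_2$. There are at most $2^{N_2}\leq n^{1/8}$ subsets of $S_2$, so a single set $R$ is a correction for at least $n^{3/8}$ petals. Let $\mathcal B$ consist of these petals, and let $X=\{x_i:i\in S_1\cup R\}$ and $k=|X|$. The first degree condition holds by the definition of $S_1$ and $S_2$. The second, and the divisibility of $k$ by $t$, hold because $R$ is a correction. Finally,
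\[
N\geq k\geq|S_1|\geq\frac{N_1}{5\sqrt T}\geq\frac{L\sqrt T}{60\log T}=L^{1.025-o(1)}\geq L^{1.02}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$, $k$, $X$ and $\mathcal B$ be given by Lemma \ref{blocks}. As $k/t$ is an integer and $k/t\leq N\leq n^{3/8}$, we can take $Y$ to be the union of exactly $k/t$ members of $\mathcal B$. Then $|Y|=|X|=k$. Each vertex of $X$ has $a_t$ neighbours in each of these members, and so has $a_tk/t$ neighbours in $Y$. Each vertex of $Y$ has $a_tk/t$ neighbours in $X$. Thus $G[X,Y]$ is regular, and $\reg(G)\geq k\geq(\log n)^{1.02}$.
\end{proof}

\section{Concluding remarks}

We have shown that in bipartite graphs one can guarantee a balanced regular induced subgraph which is larger, by a power of $\log n$, than the largest balanced homogeneous one that can be guaranteed. We have not optimised the exponent, and we expect the truth to be much larger. It would be interesting to decide whether $\reg(G)\geq n^c$ always holds for some $c>0$.

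Any such $c$ is at most $2/3$. To see this, give each $x\in V_1$ an independent uniformly random number $p_x\in[0,1]$, and join $x$ to each vertex of $V_2$ independently with probability $p_x$. Varying edge probabilities are also the basis of the construction in \cite{AKS}. For fixed sets $X$ and $Y$ of size $k$, the degrees $d^Y(x)$ with $x\in X$ are independent and uniform on $\{0,\ldots,k\}$. When $k\geq3n^{2/3}$, the expected number of such pairs inducing a regular graph is therefore at most
\[
\binom nk^2(k+1)^{1-k}\leq(k+1)\Big(\frac{e^2n^2}{k^3}\Big)^k\leq(k+1)3^{-k}.
\]
Summing over $k$ shows that $\reg(G)<3n^{2/3}$ with high probability.

Our argument depends on there being only two colours. Given an $r$-colouring of the edges of $K_{n,n}$, one may ask for a balanced subgraph of order $\omega(\log n)$ in which every colour class is regular. The proportion $T^{-1/2}$ in \eqref{mode} then becomes $T^{-(r-1)/2}$, which cancels our gain as soon as $r\geq3$.

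The most important question is still the Erd\H{o}s--Fajtlowicz--Staton conjecture for general graphs. In Lemma \ref{blocks} we select $X$ after the degrees of its vertices are known. This is possible because discarding a vertex of $V_1$ has no effect on the other degrees in $V_1$. To go beyond Corollary \ref{general}, one would need a way of making this selection while also controlling the edges inside each side.

\end{document}
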